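\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Liouville criteria for variational systems of $\gamma$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Liouville theorem for cooperative gradient systems of $\gamma$-Laplace equations in the whole Sobolev subcritical range. The operators may have different exponents, and nothing is assumed about the symmetry, growth or energy of the solutions. This extends the theorem of Serrin and Zou from one equation to systems, and it gives the sharp existence criterion for the quasilinear potential system of Lane-Emden type. The main tool is a local Pohozaev type inequality for supersolutions, obtained by taking minima over line segments. It also yields explicit nonexistence ranges for equations with double bounded coefficients and for the non-variational $\gamma$-Laplace Lane-Emden system.
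\end{abstract}

\section{Introduction}

In this paper, we find the sharp criterion for the existence of positive solutions of the potential system
\begin{equation}\label{pot}
\left\{\begin{array}{l}
-\Delta_{\gamma_1}u=u^{p-1}v^{q},\\
-\Delta_{\gamma_2}v=u^{p}v^{q-1},
\end{array}\right.\qquad x\in\R^n,
\end{equation}
and we prove a Liouville theorem for the general gradient system
\begin{equation}\label{grad}
-\Delta_{\gamma_i}u_i=c_i(x)F_i(u),\qquad x\in\R^n,\quad i=1,\dots,m .
\end{equation}
Here $\Delta_\gamma w=\operatorname{div}(|\nabla w|^{\gamma-2}\nabla w)$, and $F_i=\partial F/\partial s_i$ for a potential $F(s)$. We also study the system
\begin{equation}\label{LE}
-\Delta_\gamma u=v^q,\qquad -\Delta_\gamma v=u^p,\qquad x\in\R^n .
\end{equation}
The exponents $\gamma,\gamma_i$ always lie in $(1,n)$, and $\gamma^*=\frac{n\gamma}{n-\gamma}$. A \emph{positive solution} is a weak solution of class $C^1$ all of whose components are positive. No condition is imposed at infinity.

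Recall the theorem of Serrin and Zou \cite{SZ}: the equation $-\Delta_\gamma u=u^p$ has a positive solution in $\R^n$ if and only if $p\ge\gamma^*-1$. The solutions at the end point were recently classified by Zhang \cite{Zh}.

Among the systems of two equations with power nonlinearities, there are two classical variational families (cf. \cite{BG}). The first is the Lane-Emden system, that is, (\ref{LE}) with $\gamma=2$. Nonexistence below its critical hyperbola, the Lane-Emden conjecture, was proved by Souplet \cite{So} for $n\le4$ and by OpenAI \cite{OA} in all dimensions. Fractional, polyharmonic and weighted versions followed in \cite{MW}, \cite{Le} and \cite{HLZ}. All these works concern linear operators.

The second family is (\ref{pot}). Its radial solutions were studied by Bidaut-V\'eron and Giacomini \cite{BG}. For nonradial solutions of quasilinear systems, the known criteria are of Serrin type: they describe the exponents for which not even supersolutions exist (cf. \cite{BP}, \cite{DM}, \cite{LL} and \cite{MZ}). As far as we know, the range between these exponents and the Sobolev threshold has remained open. There is no Green representation and no Kelvin transform, and the identity of Serrin and Zou is tied to a single equation.

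The following theorem closes this gap for (\ref{pot}).

\begin{theorem}\label{th1}
(1) If $p,q>0$ and
\begin{equation}\label{sub}
\frac{p}{\gamma_1^*}+\frac{q}{\gamma_2^*}<1,
\end{equation}
then (\ref{pot}) has no positive solution.

(2) Let $1\le p<\gamma_1^*$ and $1\le q<\gamma_2^*$. Then (\ref{pot}) has a positive solution if and only if $\frac{p}{\gamma_1^*}+\frac{q}{\gamma_2^*}\ge1$.
\end{theorem}

\paragraph{Remark 1.1.}
\begin{enumerate}
\item The rectangle in (2) contains all subcritical and all critical pairs with $p,q\ge1$. The new assertion is the nonexistence. The solutions in (2) are radial and belong to the theory of \cite{BG}; we include a short proof of their existence.
\item Take $p=q=1$. Then the system $-\Delta_{\gamma_1}u=v$, $-\Delta_{\gamma_2}v=u$ has a positive solution if and only if $\frac1{\gamma_1}+\frac1{\gamma_2}\ge1+\frac2n$.
\end{enumerate}

Next, we consider (\ref{grad}). The coefficients are measurable, with $1\le c_i(x)\le c_0$. The potential $F\in C^1((0,\infty)^m)$ is positive and satisfies the following conditions.
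\begin{itemize}
\item[(F1)] For each $i$, the function $F_i$ is nonnegative and is nondecreasing in $s_j$ for $j\ne i$.
\item[(F2)] There is $\delta>0$ such that $c_0\sum_i s_iF_i(s)/\gamma_i^*\le(1-\delta)F(s)$.
\item[(F3)] There are $C>0$ and a finite sum $P$ of nonconstant monomials $s_1^{r_1}\cdots s_m^{r_m}$, each with real exponents $r_i\ge0$ and $\sum_i r_i/\gamma_i^*<1$, such that $F\le CP$ and $\partial_iP\le CF_i$ for all $i$.
\end{itemize}
Condition (F1) says that the system is cooperative, and (F2) is Pohozaev's subcritical condition. When $c_0=1$, all three conditions hold for every linear combination, with positive coefficients, of monomials as in (F3). No homogeneity is required.

\begin{theorem}\label{th2}
Under (F1)--(F3), the system (\ref{grad}) has no positive solution.
\end{theorem}

\begin{corollary}\label{co3}
(1) Let $(\beta_{ij})$ be a nonzero symmetric matrix with nonnegative entries, and let $0<p<\gamma^*-1$. Then the Schr\"odinger type system
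$$
-\Delta_\gamma u_i=\sum_{j=1}^m\beta_{ij}u_i^{\frac{p-1}2}u_j^{\frac{p+1}2},\qquad i=1,\dots,m,
$$
has no positive solution in $\R^n$.

(2) Let $p>0$, and let $c(x)$ be measurable and double bounded, that is, bounded above and below by positive constants. If $\sup c/\inf c<\gamma^*/(p+1)$, then $-\Delta_\gamma u=c(x)u^p$ has no positive solution in $\R^n$.

(3) Let $p,q>0$ satisfy (\ref{sub}). There is $C=C(n,\gamma_1,\gamma_2,p,q)$ such that every positive solution of the equations (\ref{pot}) in a domain $\Omega\ne\R^n$ satisfies
$$
u^{p-\gamma_1}v^q\le C\operatorname{dist}(x,\partial\Omega)^{-\gamma_1},\qquad
u^{p}v^{q-\gamma_2}\le C\operatorname{dist}(x,\partial\Omega)^{-\gamma_2}.
$$
\end{corollary}

\paragraph{Remark 1.2.}
\begin{enumerate}
\item For $m=1$ and $F=s^{p+1}/(p+1)$, we obtain a new proof of the nonexistence theorem of Serrin and Zou. For $\gamma=2$, cooperative systems such as the one in (1) were treated with moving spheres by Reichel and Zou \cite{RZ}.
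\item Some sign condition on the coupling is needed. For $\gamma=2$, $n\ge5$ and $\frac{n-1}{n-3}<p<\frac{n+2}{n-2}$, Bian and Yang \cite{BY} found nontrivial nonnegative solutions of the system in (1) for certain strictly copositive matrices with $m=2$ and $\beta_{12}<0$.
\item Lei and Li \cite{LL} showed that the equation in (2) is solvable for \emph{some} double bounded $c(x)$ as soon as $p>\frac{n(\gamma-1)}{n-\gamma}$. Part (2) gives a lower bound for the oscillation of any such coefficient.
\end{enumerate}

The system (\ref{LE}) is in general not variational when $\gamma\neq2$. Lei and Li \cite{LL} determined its Serrin type range, which on the diagonal $p=q$ ends at $\frac{n(\gamma-1)}{n-\gamma}$. Our method gives an explicit region which reaches the Sobolev exponent.

\begin{theorem}\label{th4}
Let $p\ge q>0$ and $pq>(\gamma-1)^2$, and put $\eta=\frac{(\gamma-1)(p-q)}{q+\gamma-1}$. If $\eta<1$ and
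\begin{equation}\label{wedge}
p+1-\eta<\gamma^*(1-\eta)^{\frac{q}{q+\gamma-1}},
\end{equation}
then (\ref{LE}) has no positive solution.
\end{theorem}

\paragraph{Remark 1.3.}
For $p=q$, condition (\ref{wedge}) reads $p<\gamma^*-1$, which is sharp. We do not claim sharpness for $p\ne q$. The exact criterion for (\ref{LE}) with $p\neq q$ and $\gamma\ne2$, and the one for the Wolff type system of \cite{LL}, are not obtained here.

\vskip 3mm

The proofs rest on one observation. Take the minimum of a solution over a segment of length $2\sigma$, and regard $\sigma$ as a new space variable. The result is a supersolution of the same system in a half-space, and it is monotone in $\sigma$. For monotone supersolutions, conservation of momentum turns into an inequality. Averaging over the direction of the segment gives a local Pohozaev type inequality with controlled errors.

The idea that superlevel intervals on lines give a sign to the pressure is due to OpenAI \cite{OA}, where it is carried out for the Newton kernel. The underlying deformation is closely related to Brock's continuous Steiner symmetrization \cite{Br}. The construction with segment minima needs neither a kernel nor second derivatives. A further difficulty is that the single components of a solution of (\ref{pot}) have no a priori decay. We overcome it by a reverse H\"older inequality for the energy density.

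Section 2 collects standard estimates. In Section 3 we prove the Pohozaev type inequality. Theorem \ref{th2}, Theorem \ref{th1} (1) and Corollary \ref{co3} are proved in Section 4, Theorem \ref{th1} (2) in Section 5, and Theorem \ref{th4} in Section 6.

\section{Estimates for supersolutions}

The letter $B$ denotes a ball of radius $R$, and $\lambda B$ is the concentric ball of radius $\lambda R$. We write
$$
A_\gamma(\xi)=|\xi|^{\gamma-2}\xi,\qquad [f]_{s,B}=\Big(\frac1{|B|}\int_B|f|^s\,dx\Big)^{1/s}\quad(s>0).
$$
By the H\"older and Young inequalities, for $0<s_0<s<s_1$ and every $\eps>0$,
\begin{equation}\label{interp}
[f]_{s,B}\le\eps[f]_{s_1,B}+C_\eps[f]_{s_0,B}.
\end{equation}

\begin{proposition}\label{pr21}
Let $w\in C^1(\R^n)$ be positive, and let $-\Delta_\gamma w\ge g\ge0$ with $g$ locally bounded. There are $\varsigma,C>0$, depending only on $n$ and $\gamma$, such that for every ball $B$ and every $t\in\R$,
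\begin{gather}
\big[\,gw^{1-\gamma}+|\nabla\log w|^\gamma\big]_{1,B}\le CR^{-\gamma},\label{picone}\\
[w]_{\varsigma,B}+R[\nabla w]_{\varsigma,B}\le C\inf_Bw,\label{harnack}\\
\int_{\frac32B\cap\{w<t\}}|\nabla w|^\gamma dx\le CR^{-\gamma}\int_{2B}(t-w)_+^\gamma dx.\label{cacc}
\end{gather}
\end{proposition}

\begin{proof}
Let $\zeta$ be a standard cut-off function between $\frac32B$ and $2B$. Testing with $\zeta^\gamma w^{1-\gamma}$ and with $\zeta^\gamma(t-w)_+$, and using the Young inequality, we get (\ref{picone}) and (\ref{cacc}). The bound for $w$ in (\ref{harnack}) is the weak Harnack inequality \cite{Tr}. After decreasing $\varsigma$, the bound for $|\nabla w|=w|\nabla\log w|$ follows from it, (\ref{picone}) and the H\"older inequality.
\end{proof}

The next statement combines two known results. The first is Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter V, Proposition 1.1]{Gi}, which gives (\ref{gehring}) for $s=1$. The second is the self-improvement of weak reverse H\"older inequalities \cite{IN}, which gives it for every $s>0$.

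\begin{proposition}\label{pr22}
Let $E\ge0$ be locally bounded and measurable on $\R^n$, and let $0<\theta<1$. Suppose that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{RH}
[E]_{1,B}\le\eps[E]_{1,2B}+C_\eps[E]_{\theta,2B}\qquad\text{for all balls }B.
\end{equation}
Then there is $\nu>0$ such that, for every $s>0$,
\begin{equation}\label{gehring}
[E]_{1+\nu,B}\le C_s[E]_{s,2B}\qquad\text{for all balls }B.
\end{equation}
\end{proposition}

We also use the doubling lemma \cite[Lemma 5.1]{PQS}, in which $\operatorname{dist}(x,\partial\R^n)=\infty$.

\begin{proposition}\label{pr23}
Let $M$ be positive and continuous on a domain $\Omega$, and let $k>0$. If $M(y)\operatorname{dist}(y,\partial\Omega)>2k$ for some $y\in\Omega$, then there is $x\in\Omega$ such that $M(x)\operatorname{dist}(x,\partial\Omega)>2k$ and $M\le2M(x)$ in $B_{k/M(x)}(x)$.
\end{proposition}

Finally, we recall three regularity facts (cf. \cite{DB}, \cite{To}, \cite{Tr}). Bounds for $w$ and $\Delta_\gamma w$ give interior $C^{1,\alpha}$ bounds for $w$. Nonnegative functions with $|\Delta_\gamma w|\le Cw^{\gamma-1}$ satisfy the Harnack inequality. If $\Delta_\gamma h=0$ in $B$, then
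\begin{equation}\label{lip}
\sup_{\frac12B}|\nabla h|\le C[\nabla h]_{\gamma,B}.
\end{equation}

\section{A Pohozaev type inequality}

In this section, $F$ is positive and satisfies (F1). The map $u\in C^1(\R^n;(0,\infty)^m)$ is only a \emph{supersolution}:
\begin{equation}\label{super}
-\Delta_{\gamma_i}u_i\ge F_i(u),\qquad i=1,\dots,m .
\end{equation}
We write $A_i=A_{\gamma_i}$, and we put
$$
E=F(u)+\sum_i|\nabla u_i|^{\gamma_i},\qquad
\theta=\max_i\,\max\Big\{\frac1{\gamma_i},\frac n{n+\gamma_i}\Big\}\in\Big(\frac12,1\Big).
$$
For a ball $B$, let $\chi$ be a smooth function supported in $\frac54B$, with $0\le\chi\le1$, $\chi=1$ on $B$ and $|\nabla\chi|\le8/R$.

\begin{theorem}\label{th31}
For every $\eps>0$ there is $C_\eps$, depending only on $\eps$, $n$ and $\gamma_1,\dots,\gamma_m$, such that for every ball $B$,
\begin{equation}\label{poho}
\int\chi\Big(F(u)-\sum_i\frac{|\nabla u_i|^{\gamma_i}}{\gamma_i^*}\Big)dx\le\eps\int_{2B}E\,dx+C_\eps|B|\,[E]_{\theta,2B}.
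\end{equation}
\end{theorem}

For a solution of finite energy, the integral on the left with $\chi\equiv1$ vanishes by the Pohozaev identity. The point of (\ref{poho}) is that the energy near the boundary enters with an arbitrarily small factor.

\subsection{Minima over segments}

Write $x=(x_1,y)\in\R\times\R^{n-1}$. For fixed $x_1$, define on the half-space $H=\{(\sigma,y):\sigma>0\}$ the functions
\begin{equation}\label{V}
V_i(\sigma,y)=\min_{|s-x_1|\le\sigma}u_i(s,y).
\end{equation}
They are positive, locally Lipschitz up to $\sigma=0$, and nonincreasing in $\sigma$. Below, $\nabla V_i=(\partial_\sigma V_i,\nabla_yV_i)$.

\begin{proposition}\label{pr32}
(1) If $V_i$ is differentiable at $(\sigma,y)\in H$ and $s$ is any minimizer in (\ref{V}), then
$$
\nabla V_i(\sigma,y)=\big(-|\partial_1u_i(s,y)|,\ \nabla_yu_i(s,y)\big).
$$
In particular, $s=x_1\pm\sigma$ whenever $\partial_\sigma V_i\ne0$.

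(2) The map $V=(V_1,\dots,V_m)$ satisfies (\ref{super}) weakly in $H$.
\end{proposition}

\begin{proof}
(1) Write $s=x_1+\lambda\sigma$ with $|\lambda|\le1$. The function $(\sigma',y')\mapsto u_i(x_1+\lambda\sigma',y')$ touches $V_i$ from above at $(\sigma,y)$, so the two gradients agree there. If $|\lambda|<1$, then $\partial_1u_i(s,y)=0$. If $|\lambda|=1$, then $\lambda\partial_1u_i(s,y)\le0$. This proves (1).

(2) {\it Step 1.} We show that the componentwise minimum $z=w\wedge\tilde w$ of two locally Lipschitz supersolutions is a supersolution.

Let $\phi\ge0$ be a test function, and let $T=\min\{1,(\tilde w_i-w_i)_+/d\}$ with $d>0$. Test the inequality for $w_i$ with $\phi T$ and the one for $\tilde w_i$ with $\phi(1-T)$, and add. Since $(A_i(\nabla w_i)-A_i(\nabla\tilde w_i))\cdot\nabla T\le0$, we get
$$
\int\big(TA_i(\nabla w_i)+(1-T)A_i(\nabla\tilde w_i)\big)\cdot\nabla\phi\ \ge\int\big(TF_i(w)+(1-T)F_i(\tilde w)\big)\phi .
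$$
Let $d\to0$. The left side tends to $\int A_i(\nabla z_i)\cdot\nabla\phi$. By (F1), we have $F_i(w)\ge F_i(z)$ where $w_i<\tilde w_i$, and $F_i(\tilde w)\ge F_i(z)$ elsewhere. The claim follows.

{\it Step 2.} Fix $\sigma_0>0$. In the strip $\sigma_0/2<\sigma<\sigma_0$, the map $V$ is the componentwise minimum of the maps
$$
u^{h,\pm}(\sigma,y)=u\big(x_1\pm(\sigma-h),y\big),\qquad0\le h\le\sigma_0 .
$$
Indeed, $\sigma-h$ runs over an interval which contains $[0,\sigma]$ and lies in $[-\sigma,\sigma]$. Each $u^{h,\pm}$ is a supersolution, since (\ref{super}) is invariant under translations and reflections.

Let $V^N$ be the minimum over both signs and the first $N$ terms of a dense sequence in $[0,\sigma_0]$. By Step 1, $V^N$ is a supersolution. The maps $V^N$ are locally uniformly Lipschitz and converge locally uniformly to $V$.

Take a point at which $V_i$ and all $V_i^N$ are differentiable. There, $\nabla V_i^N$ is the gradient of a member $u_i^{h_N,\pm}$ which attains the minimum $V_i^N$. Every limit of these members touches $V_i$ from above at this point. Since $u\in C^1$, it follows that $\nabla V_i^N\to\nabla V_i$ almost everywhere. By dominated convergence, $V$ is a supersolution in the strip. The strips cover $H$, and the proof is complete.
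\end{proof}

For a unit vector $e$, define the continuous function
$$
\tau_i^e(\xi)=\frac{|\xi|^{\gamma_i}}{\gamma_i}-|\xi|^{\gamma_i-2}(\xi\cdot e)^2 .
$$
Its mean over $e\in S^{n-1}$ is $(\frac1{\gamma_i}-\frac1n)|\xi|^{\gamma_i}=|\xi|^{\gamma_i}/\gamma_i^*$. We write $\tau_i$ for $\tau_i^{e}$ when $e$ is the first coordinate vector, and we put $N_i=\{\partial_\sigma V_i\neq0\}$.

\begin{proposition}\label{pr33}
For every Lipschitz function $\phi\ge0$ with bounded support in $\overline H$ which vanishes on $\sigma=0$,
\begin{equation}\label{noether}
\int_H\Big(F(V)-\sum_i\tau_i(\nabla V_i)\Big)\partial_\sigma\phi\ \le\ \sum_i\int_{N_i}|\nabla V_i|^{\gamma_i}|\nabla_y\phi| .
\end{equation}
\end{proposition}

\begin{proof}
By approximation, we may assume that $\phi$ has compact support in $H$. Let $V_i^h(\sigma,y)=V_i(\sigma-h,y)$ with $h>0$ small. Then $V_i^h\ge V_i$, so we may test the $i$-th inequality with $\phi(V_i^h-V_i)/h$. By convexity,
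$$
A_i(\nabla V_i)\cdot\nabla(V_i^h-V_i)\le\frac1{\gamma_i}\big(|\nabla V_i^h|^{\gamma_i}-|\nabla V_i|^{\gamma_i}\big).
$$
After a shift of $\sigma$ in the term with $\nabla V_i^h$, we obtain
$$
\int F_i(V)\frac{V_i^h-V_i}h\,\phi\le\int\frac{|\nabla V_i|^{\gamma_i}}{\gamma_i}\,\frac{\phi(\sigma+h,y)-\phi(\sigma,y)}h+\int\frac{V_i^h-V_i}h\,A_i(\nabla V_i)\cdot\nabla\phi .
$$
The difference quotients are bounded and converge almost everywhere. Let $h\to0$ and sum over $i$. The left side becomes $-\int\phi\,\partial_\sigma F(V)=\int F(V)\partial_\sigma\phi$. The right side becomes
$$
\sum_i\int\tau_i(\nabla V_i)\partial_\sigma\phi-\sum_i\int|\nabla V_i|^{\gamma_i-2}\,\partial_\sigma V_i\,\nabla_yV_i\cdot\nabla_y\phi .
$$
This implies (\ref{noether}).
\end{proof}

\subsection{Proof of Theorem \ref{th31}}

Let $0<\ell\le R/8$, and define
$$
S_i(e)=\{z\in\R^n:\ u_i(z+se)\ge u_i(z)\ \text{ for }0\le s\le\ell\}.
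$$

{\it Step 1.} We claim that, for every unit vector $e$,
\begin{equation}\label{direc}
\begin{split}
\int\chi\Big(F(u)-\sum_i\tau_i^e(\nabla u_i)\Big)\le{}&\int_{\frac54B}\min_{0\le s\le\ell}F(u(x+se))\,dx\\
&+\sum_{i,\pm}\int_{\frac32B\cap S_i(\pm e)}|\nabla u_i|^{\gamma_i}+\frac{C\ell}R\int_{2B}E .
\end{split}
\end{equation}

After a rotation, $e$ is the first coordinate vector. In (\ref{noether}) take $\phi=\chi(x_1,y)k(\sigma)$. Here $k$ rises linearly from $0$ to $1$ on $[0,d]$, equals $1$ on $[d,\ell]$, falls linearly to $0$ on $[\ell,2\ell]$, and vanishes afterwards.

By Proposition \ref{pr32} (1) and the continuity of $\nabla u$, the function $F(V)-\sum\tau_i(\nabla V_i)$ tends to $F(u(x))-\sum\tau_i(\nabla u_i(x))$ as $\sigma\to0$, locally uniformly outside a null set. Letting $d\to0$ and then integrating in $x_1$, we find
\begin{equation}\label{mid}
\begin{split}
\int\chi\Big(F(u)-\sum_i\tau_i(\nabla u_i)\Big)dx\le{}&\frac1\ell\int_\ell^{2\ell}\!\!\int\chi\Big(F(V)-\sum_i\tau_i(\nabla V_i)\Big)dx\,d\sigma\\
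&+\sum_i\int_0^{2\ell}\!\!\int|\nabla\chi|\,|\nabla V_i|^{\gamma_i}\mathbf 1_{N_i}\,dx\,d\sigma .
\end{split}
\end{equation}

Since $F$ is nondecreasing in each variable, $F(V)\le\min_{0\le s\le\ell}F(u(x+se))$ for $\sigma\ge\ell$. Moreover,
$$
-\tau_i(\nabla V_i)\le|\nabla V_i|^{\gamma_i}\mathbf 1_{N_i}.
$$
On $N_i$, the minimum in (\ref{V}) is attained at an end point $z=x\pm\sigma e$, and $|\nabla V_i|=|\nabla u_i(z)|$. For $x\in\frac54B$ and $\sigma\le2\ell$, this point lies in $\frac32B$. If also $\sigma\ge\ell$, it lies in $S_i(\mp e)$. Changing variables from $x$ to $z$ in (\ref{mid}), we obtain (\ref{direc}).

{\it Step 2.} We average (\ref{direc}) over $e\in S^{n-1}$. The left side becomes the left side of (\ref{poho}).

For the first term on the right, we use
$$
\min_{0\le s\le\ell}F(u(x+se))\le F(u(x))^{1/2}\,\frac n{\ell^n}\int_0^\ell F(u(x+se))^{1/2}s^{n-1}ds .
$$
Hence the mean of this term is at most
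\begin{equation}\label{t1}
\frac1{|B_\ell|}\Big(\int_{2B}F(u)^{1/2}\Big)^2\le C\Big(\frac R\ell\Big)^n|B|\,[E]_{\theta,2B}.
\end{equation}

For the second term, let $\bar u_i$ be the mean of $u_i$ over $2B$, and let $G_i=R^{-1}[u_i-\bar u_i]_{\gamma_i,2B}$. By the choice of $\theta$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{SP}
G_i^{\gamma_i}\le C[\nabla u_i]_{\theta\gamma_i,2B}^{\gamma_i}\le C[E]_{\theta,2B}.
\end{equation}
We may assume $G_i>0$, since otherwise $\nabla u_i=0$ in $2B$. Let $\lambda\ge1$ and $t_i=\bar u_i+\lambda RG_i$. By (\ref{cacc}),
\begin{equation}\label{t2}
\int_{\frac32B\cap\{u_i<t_i\}}|\nabla u_i|^{\gamma_i}\le C\lambda^{\gamma_i}|B|\,G_i^{\gamma_i}.
\end{equation}

Now let $z\in\frac32B$ with $u_i(z)\ge t_i$. If $z\in S_i(e)$, then the segment from $z$ to $z+\ell e$ lies in $2B\cap\{u_i\ge t_i\}$. By polar coordinates and the Chebyshev inequality, the proportion of such directions $e$ is at most
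\begin{equation}\label{t3}
\frac{|2B\cap\{u_i\ge t_i\}|}{|B_\ell|}\le\Big(\frac{2R}\ell\Big)^n\lambda^{-\gamma_i}.
\end{equation}

By (\ref{t1})--(\ref{t3}), the left side of (\ref{poho}) is at most
$$
C\Big(\frac\ell R+\Big(\frac R\ell\Big)^n\frac1\lambda\Big)\int_{2B}E+C\Big(\Big(\frac R\ell\Big)^n+\lambda^n\Big)|B|\,[E]_{\theta,2B}.
$$
We choose first $\ell/R$ small and then $\lambda$ large. Theorem \ref{th31} is proved. \qed

\section{Nonexistence in the subcritical case}

\subsection{Proof of Theorem \ref{th2}}

Suppose that $u$ is a positive solution of (\ref{grad}). It satisfies (\ref{super}), and we keep the notation of Section 3. By (F1) and (F2),
\begin{equation}\label{euler}
0\le c_i(x)u_iF_i(u)\le\gamma_i^*F(u).
\end{equation}

{\it Step 1.} We show that $E$ satisfies (\ref{RH}).

Test the $i$-th equation with $\chi(u_i-\bar u_i)$. Since $\bar u_iF_i(u)\ge0$,
$$
\int\chi|\nabla u_i|^{\gamma_i}\le\int\chi c_iu_iF_i(u)+\frac8R\int_{2B}|\nabla u_i|^{\gamma_i-1}|u_i-\bar u_i| .
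$$
By the Young inequality and (\ref{SP}), the last term is bounded by an expression of the same form as the right side of (\ref{poho}). We insert this estimate into (\ref{poho}) and use (F2). This gives
$$
\delta\int\chi F(u)\le\eps\int_{2B}E+C_\eps|B|\,[E]_{\theta,2B}
$$
for every $\eps>0$. By (\ref{euler}), a bound of the same form holds for each $\int\chi|\nabla u_i|^{\gamma_i}$. Hence (\ref{RH}) holds, and so does (\ref{gehring}).

{\it Step 2.} From now on all balls are centered at the origin. We claim that there are $s\in(0,1)$ and $\Lambda>n$ such that
\begin{equation}\label{low}
[F(u)]_{s,B_R}\le CR^{-\Lambda},\qquad [E]_{s,B_R}\le CR^{-1}\qquad(R\ge1).
\end{equation}

Let $M=\prod u_i^{r_i}$ be one of the monomials of $P(u)$. Put $|r|=\sum r_i$ and $\rho=\sum r_i/\gamma_i$. If $r_i>0$, then (F3) and (\ref{picone}) give
$$
[Mu_i^{-\gamma_i}]_{1,B_R}\le C[F_i(u)u_i^{1-\gamma_i}]_{1,B_R}\le CR^{-\gamma_i}.
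$$
Since $M^{1-1/\rho}=\prod_i(Mu_i^{-\gamma_i})^{r_i/(\gamma_i\rho)}$, the H\"older inequality yields
\begin{equation}\label{mono}
[M^{1-1/\rho}]_{1,B_R}\le CR^{-|r|/\rho}.
\end{equation}

By (\ref{harnack}), all components satisfy $u_i\le Cu_i(0)$ on a common subset of $B_R$ of measure at least $|B_R|/2$. If $\rho\le1$, the left side of (\ref{mono}) is therefore bounded below, which is impossible for large $R$. Hence $\rho>1$, and
$$
[M]_{1-1/\rho,B_R}\le CR^{-|r|/(\rho-1)}.
$$
The condition $\sum r_i/\gamma_i^*<1$ means $\rho-|r|/n<1$, that is, $|r|/(\rho-1)>n$. Since $F\le CP$, the first bound in (\ref{low}) follows. The second follows from the first and from $[\nabla u_i]_{\varsigma,B_R}\le Cu_i(0)/R$, after decreasing $s$.

{\it Step 3.} Put $\mathcal E(R)=[E]_{1,B_R}$. By (\ref{gehring}) and (\ref{low}),
\begin{equation}\label{first}
\mathcal E(R)\le CR^{-1}\qquad(R\ge1).
\end{equation}
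We also have $[F(u)]_{1+\nu,B_R}\le C\mathcal E(2R)$ by (\ref{gehring}). Thus (\ref{interp}) and (\ref{low}) give, for every $\eps>0$,
\begin{equation}\label{small}
[F(u)]_{1,B_R}\le\eps\,\mathcal E(2R)+C_\eps R^{-\Lambda}\qquad(R\ge1).
\end{equation}

{\it Step 4.} We compare $u$ with $\gamma_i$-harmonic functions. Let $r\ge1$, $L\ge2$ and $R=Lr$. Let $h_i$ solve $\Delta_{\gamma_i}h_i=0$ in $B_R$, with $h_i=u_i$ on $\partial B_R$. Then $h_i>0$ and $\int_{B_R}|\nabla h_i|^{\gamma_i}\le\int_{B_R}|\nabla u_i|^{\gamma_i}$. By (\ref{euler}),
$$
\int_{B_R}\big(A_i(\nabla u_i)-A_i(\nabla h_i)\big)\cdot\nabla(u_i-h_i)=\int_{B_R}c_iF_i(u)(u_i-h_i)\le\gamma_i^*\int_{B_R}F(u).
$$
By homogeneity and the strict monotonicity of $A_i$, there is $C_L$ such that, for all $\xi,\zeta\in\R^n$,
$$
|\xi-\zeta|^{\gamma_i}\le L^{-n}\big(|\xi|^{\gamma_i}+|\zeta|^{\gamma_i}\big)+C_L\big(A_i(\xi)-A_i(\zeta)\big)\cdot(\xi-\zeta).
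$$
Consequently,
$$
[\nabla u_i-\nabla h_i]_{\gamma_i,B_r}^{\gamma_i}\le2\,\mathcal E(R)+C_L[F(u)]_{1,B_R}.
$$
By (\ref{lip}), $|\nabla h_i|^{\gamma_i}\le C\mathcal E(R)$ in $B_r$. Hence
$$
\mathcal E(r)\le C\mathcal E(R)+C_L[F(u)]_{1,B_R},
$$
with $C$ independent of $L$. We apply (\ref{small}) with $\eps=1/C_L$, and we use $\mathcal E(R)\le2^n\mathcal E(2R)$. This gives
\begin{equation}\label{rec}
\mathcal E(r)\le C_1\mathcal E(2Lr)+C_L'r^{-\Lambda}\qquad(r\ge1),
\end{equation}
where $C_1\ge2$ is \emph{independent of $L$}.

Take $L=C_1$. Iterating (\ref{rec}) and using (\ref{first}), we obtain, for every $j$,
$$
\mathcal E(r)\le C\,2^{-j}+C_L'r^{-\Lambda}\sum_{k=0}^{j-1}\big(C_1(2C_1)^{-\Lambda}\big)^k .
$$
Letting $j\to\infty$ gives $\mathcal E(r)\le Cr^{-\Lambda}$. Therefore
$$
\int_{B_r}F(u)\,dx\le Cr^{n-\Lambda}\to0\qquad\text{as }r\to\infty .
$$
This contradicts $F>0$. Theorem \ref{th2} is proved. \qed

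\subsection{Proofs of Theorem \ref{th1} (1) and Corollary \ref{co3}}

We first note that positive constant factors on the right sides of (\ref{pot}) do not affect solvability. Multiplying $u$, $v$ and $x$ by positive constants changes the logarithms of the two factors by a linear map with rows $(p-\gamma_1,q,\gamma_1)$ and $(p,q-\gamma_2,\gamma_2)$. If these rows were proportional, the number $\frac1{\gamma_1}-\frac1{\gamma_2}$ would equal both $\frac1p$ and $-\frac1q$. Hence the map is onto.

In particular, (\ref{pot}) is equivalent to (\ref{grad}) with $c_i\equiv1$ and $F=u^pv^q$. Theorem \ref{th1} (1) now follows from Theorem \ref{th2}.

For Corollary \ref{co3} (1), take $F=\frac1{p+1}\sum_{i,j}\beta_{ij}(s_is_j)^{(p+1)/2}$. For (2), dilate so that $\inf c=1$, and take $F=s^{p+1}/(p+1)$.

We prove (3) by the rescaling argument of \cite{PQS}. Put
$$
M_1=(u^{p-\gamma_1}v^q)^{1/\gamma_1},\qquad M_2=(u^pv^{q-\gamma_2})^{1/\gamma_2},\qquad M=M_1+M_2 .
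$$
If (3) fails, Proposition \ref{pr23} gives solutions $(u_k,v_k)$ and points $x_k$ with the following property. With $\lambda_k=1/M(x_k)$, the functions
$$
U_k(y)=\frac{u_k(x_k+\lambda_ky)}{u_k(x_k)},\qquad V_k(y)=\frac{v_k(x_k+\lambda_ky)}{v_k(x_k)}
$$
are defined in $B_k$ and satisfy there
\begin{align*}
-\Delta_{\gamma_1}U_k&=\kappa_{1,k}^{\gamma_1}U_k^{p-1}V_k^q\le2^{\gamma_1}U_k^{\gamma_1-1},\\
-\Delta_{\gamma_2}V_k&=\kappa_{2,k}^{\gamma_2}U_k^pV_k^{q-1}\le2^{\gamma_2}V_k^{\gamma_2-1}.
\end{align*}
Here $\kappa_{i,k}=\lambda_kM_i(x_k)$, so that $\kappa_{1,k}+\kappa_{2,k}=1$.

By the Harnack inequality and the $C^{1,\alpha}$ estimates, a subsequence converges to a positive entire solution $(U,V)$ of the same equations, with constants $\kappa_1,\kappa_2\geq0$ and $\kappa_1+\kappa_2=1$. If both constants are positive, this contradicts Theorem \ref{th1} (1). If $\kappa_1=0$, then $U\equiv1$ by the Harnack inequality, and $-\Delta_{\gamma_2}V=V^{q-1}$ with $q<\gamma_2^*$. This contradicts Theorem \ref{th2} with $m=1$. The case $\kappa_2=0$ is symmetric. \qed

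\section{Existence in the critical and supercritical cases}

We complete the proof of Theorem \ref{th1} (2) by the shooting method. Let $1\le p<\gamma_1^*$, $1\le q<\gamma_2^*$ and $p/\gamma_1^*+q/\gamma_2^*\ge1$. For $\kappa\in[0,1]$, consider
\begin{align*}
U(r)&=1-\kappa\int_0^r\Big(\rho^{1-n}\int_0^\rho t^{n-1}U^{p-1}V^q\,dt\Big)^{\frac1{\gamma_1-1}}d\rho,\\
V(r)&=1-(1-\kappa)\int_0^r\Big(\rho^{1-n}\int_0^\rho t^{n-1}U^{p}V^{q-1}\,dt\Big)^{\frac1{\gamma_2-1}}d\rho .
\end{align*}
A positive solution is a radial solution of (\ref{pot}) with the factors $\kappa^{\gamma_1-1}$ and $(1-\kappa)^{\gamma_2-1}$ on the right sides.

{\it Step 1.} While $U$ and $V$ stay in a compact subset of $(0,\infty)$, the expressions in brackets are comparable to $\rho$. Hence the right sides are Lipschitz in $(U,V,\kappa)$. By the contraction principle, there is a unique positive solution on a maximal interval $[0,r_\kappa)$, and it depends continuously on $\kappa$ on compact subintervals. If $r_\kappa<\infty$, at least one component vanishes at $r_\kappa$.

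Let $S_1$ be the set of $\kappa$ with $r_\kappa<\infty$ and $U(r_\kappa)=0<V(r_\kappa)$. Define $S_2$ by exchanging $U$ and $V$. These sets are disjoint.

{\it Step 2.} Both sets are open in $[0,1]$. Let $\kappa_0\in S_1$ and $r_0=r_{\kappa_0}$, so that $\kappa_0>0$. The flux $r^{n-1}|U'|^{\gamma_1-1}$ is increasing, and $U,V\le1$. Hence, for $\kappa$ near $\kappa_0$, we have $-U'\ge c>0$ and $|V'|\le C$ on $[r_0/2,r_0+1]\cap[0,r_\kappa)$. At a point slightly before $r_0$, continuous dependence shows that $U$ is as small as we please, while $V$ is bounded away from zero. Thus $U$ vanishes before $V$ does, and $\kappa\in S_1$. The argument for $S_2$ is the same.

{\it Step 3.} For $\kappa=1$, we have $V\equiv1$ and $-\Delta_{\gamma_1}U=U^{p-1}$. Since $p<\gamma_1^*$, Theorem \ref{th2} shows that $1\in S_1$. Similarly, $0\in S_2$. By connectedness, some $\kappa\in(0,1)$ lies in neither set. For this $\kappa$, either $r_\kappa=\infty$, or both components vanish at $r_\kappa$.

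{\it Step 4.} We exclude the second case. As in Section 4.2, we rescale $(U,V)$ to a radial solution $(u_1,u_2)$ of (\ref{grad}) with $c_i\equiv1$ and $F=u_1^pu_2^q$. Put
$$
\mathcal P(r)=r^n\Big(F(u)+\sum_i\frac{\gamma_i-1}{\gamma_i}|u_i'|^{\gamma_i}\Big)+r^{n-1}\sum_i\frac{n-\gamma_i}{\gamma_i}\,u_i|u_i'|^{\gamma_i-2}u_i' .
$$
Then $\mathcal P(0)=0$, and
$$
\mathcal P'(r)=nr^{n-1}\Big(1-\frac p{\gamma_1^*}-\frac q{\gamma_2^*}\Big)F(u)\le0 .
$$
At a common zero of $u_1$ and $u_2$, the derivatives are nonzero, so $\mathcal P>0$ there. This is impossible. Hence $r_\kappa=\infty$, and a rescaling gives a positive solution of (\ref{pot}). \qed

\section{The $\gamma$-Laplace Lane-Emden system}

In this section we prove Theorem \ref{th4}. Put
$$
\mu=\frac{p+\gamma-1}{q+\gamma-1}\ge1,\qquad Q=q\mu,\qquad a=\frac\gamma{Q+1-\gamma}.
$$
Then $\eta=(\gamma-1)(\mu-1)$ and $Q=p-\eta$. The hypotheses give $\gamma<Q+1<\gamma^*$. Hence $a>0$ and
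$$
\Lambda:=a(Q+1)=\gamma(a+1)>n .
$$
Suppose that (\ref{LE}) has a positive solution.

{\it Step 1.} We may assume that $u$, $v$, $\nabla u$ and $\nabla v$ are bounded.

The system is invariant under $(u,v)\mapsto(\lambda^au(\lambda x),\lambda^{a\mu}v(\lambda x))$. Apply Proposition \ref{pr23} in $\R^n$ to $M=u^{1/a}+v^{1/(a\mu)}$, rescale, and let $k\to\infty$. The $C^{1,\alpha}$ estimates give a bounded nonnegative solution with $M(0)=1$ and with bounded gradient. By the equations, if one component vanished identically, so would the other. Both are therefore positive, by the strong maximum principle.

{\it Step 2.} We compare the components, in the manner of \cite{So}. Define $\kappa$, $b$ and $w$ by
$$
\kappa^{q+\gamma-1}\mu^{\gamma-1}=1,\qquad b=\kappa^q,\qquad v=\kappa w^\mu .
$$
Then $(\kappa\mu)^{\gamma-1}=1/b$, and the chain rule turns (\ref{LE}) into
\begin{equation}\label{uw}
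-\Delta_\gamma u=bw^Q,\qquad-\Delta_\gamma w=bw^{-\eta}u^p+\eta\frac{|\nabla w|^\gamma}w .
\end{equation}

We claim that $u\le w$. The function $z=\kappa u^\mu$ has bounded gradient, and
$$
-\Delta_\gamma z\le u^\eta w^Q,\qquad-\Delta_\gamma v=u^\eta u^Q .
$$
Fix $t>0$, and let $T=(z-v-t)_+$. Since $u$ and $w$ are bounded, there is $c_t>0$ such that $u^\eta(u^Q-w^Q)\ge c_t$ where $T>0$. Test the difference of the two relations with $e^{-\eps|x|}T$. By the monotonicity of $A_\gamma$ and the gradient bounds,
$$
c_t\int e^{-\eps|x|}T\,dx\le C\eps\int e^{-\eps|x|}T\,dx .
$$
For small $\eps$, this forces $T\equiv0$. The claim follows as $t\to0$.

{\it Step 3.} Put $E=w^{Q+1}+|\nabla u|^\gamma+|\nabla w|^\gamma$. By (\ref{picone}) for $u$ and the inequality $u\le w$, we have $[w^{Q+1-\gamma}]_{1,B}\le CR^{-\gamma}$. Hence $\inf_Bu\le\inf_Bw\le CR^{-a}$ for every ball $B$. Both functions are supersolutions, so (\ref{harnack}) gives $[E]_{s,B}\le CR^{-\Lambda}$ for some small $s>0$.

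By Step 2, $-\Delta_\gamma u\ge bu^Q$. We apply Theorem \ref{th31} with $m=1$, and we estimate its last term by (\ref{interp}). This gives
\begin{equation}\label{p6}
\int\chi\Big(\frac{bu^{Q+1}}{Q+1}-\frac{|\nabla u|^\gamma}{\gamma^*}\Big)\le\eps\int_{2B}E+C_\eps R^{n-\Lambda}.
\end{equation}
Since $\frac{\gamma-1}\gamma+\frac1{Q+1}+\frac1\Lambda=1$, the Young inequality also gives
\begin{equation}\label{err}
\int\big(|\nabla u|+|\nabla w|\big)^{\gamma-1}w\,|\nabla\chi|\le\eps\int_{2B}E+C_\eps R^{n-\Lambda}.
\end{equation}

{\it Step 4.} Let $S(R)=\sup_x\int_{B_R(x)}E$. It is finite by Step 1 and (\ref{cacc}), and $S(R)\ge S(1)>0$ for $R\ge1$. For each $R$, choose a ball $B$ of radius $R$ with $\int_BE\ge S(R)/2$. By covering, $\int_{2B}E\le CS(R)$. Hence the left sides of (\ref{p6}) and (\ref{err}), divided by $S(R)$, have nonpositive upper limits as $R\to\infty$.

Along a sequence $R\to\infty$, the integrals
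$$
b\int\chi u^{Q+1},\qquad b\int\chi w^{Q+1},\qquad\int\chi|\nabla u|^\gamma,\qquad\int\chi|\nabla w|^\gamma ,
$$
divided by $S(R)$, converge to finite limits $X$, $Y$, $K_u$, $K_w$, which are not all zero. By (\ref{p6}),
\begin{equation}\label{a}
\frac{\gamma^*}{Q+1}X\le K_u .
\end{equation}
Test the first equation in (\ref{uw}) with $\chi u$, the second with $\chi w$, and the first again with $\chi w$. By (\ref{err}), the H\"older inequality and $p+1-\eta=Q+1$, we obtain respectively
\begin{equation}\label{b}
K_u\le X^{\frac1{Q+1}}Y^{\frac Q{Q+1}},\qquad
(1-\eta)K_w\le X^{\frac p{Q+1}}Y^{\frac{1-\eta}{Q+1}},\qquad
Y^\gamma\le K_u^{\gamma-1}K_w .
\end{equation}

If $X=0$, all four limits vanish by (\ref{b}). Hence $X>0$. Inserting the first two inequalities of (\ref{b}) into the third, we get
$$
(Y/X)^{\frac{p+\gamma-1}{Q+1}}\le(1-\eta)^{-1}.
$$
Combining this with (\ref{a}) and the first inequality of (\ref{b}) yields
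$$
\frac{\gamma^*}{Q+1}\le\Big(\frac YX\Big)^{\frac Q{Q+1}}\le(1-\eta)^{-\frac Q{p+\gamma-1}}=(1-\eta)^{-\frac q{q+\gamma-1}} .
$$
This contradicts (\ref{wedge}). Theorem \ref{th4} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BY} F. Bian, H. Yang, \emph{On the sharpness of a Liouville exponent in a competitive elliptic Schr\"odinger system}, arXiv:2611.11198.

\bibitem{BG} M.-F. Bidaut-V\'eron, H. Giacomini, \emph{A new dynamical approach of Emden-Fowler equations and systems}, Adv. Differential Equations 15 (2010), 1033--1082.

\bibitem{BP} M.-F. Bidaut-V\'eron, S. Pohozaev, \emph{Nonexistence results and estimates for some nonlinear elliptic problems}, J. Anal. Math. 84 (2001), 1--49.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{DM} L. D'Ambrosio, \emph{A new critical curve for a class of quasilinear elliptic systems}, arXiv:1209.1901.

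\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Ann. of Math. Stud. 105, Princeton University Press, 1983.

\bibitem{HLZ} H. Hu, Z. Long, W. Zou, \emph{Weighted potential and Green systems with Dini coefficients and primitive growth}, arXiv:2610.26656.

\bibitem{IN} T. Iwaniec, C. A. Nolder, \emph{Hardy-Littlewood inequality for quasiregular mappings in certain domains in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 267--282.

\bibitem{Le} P. Le, \emph{The polyharmonic H\'enon-Lane-Emden conjecture}, arXiv:2611.02448.

\bibitem{LL} Y. Lei, C. Li, \emph{Sharp criteria of Liouville type for some nonlinear systems}, arXiv:1301.6235.

\bibitem{MZ} S. Ma, S. Zang, \emph{Sharp bounds and asymptotic profiles for Lane-Emden systems at the Serrin threshold}, arXiv:2611.03483.

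\bibitem{MW} L. Mei, J. Wei, \emph{A proof of the fractional Lane-Emden conjecture}, arXiv:2610.10188.

\bibitem{OA} OpenAI, \emph{The subcritical H\'enon-Lane-Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J. 139 (2007), 555--579.

\bibitem{RZ} W. Reichel, H. Zou, \emph{Non-existence results for semilinear cooperative elliptic systems via moving spheres}, J. Differential Equations 161 (2000), 219--243.

\bibitem{SZ} J. Serrin, H. Zou, \emph{Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\bibitem{So} Ph. Souplet, \emph{The proof of the Lane-Emden conjecture in four space dimensions}, Adv. Math. 221 (2009), 1409--1427.

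\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}

\end{document}
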